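\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\Sg}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Projective IFS without contractivity]{Attractors of real projective
iterated function systems without contractivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barnsley and Vince characterized the projective iterated function systems
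(IFSs) whose attractor avoids a hyperplane. The first of our five theorems
removes that restriction and characterizes all projective IFSs that have an
attractor. The second shows that every attractor is the union of a
contractive family of subspaces, and identifies its basin. The third gives an
eigenvalue condition under which an IFS and its adjoint both have attractors.
The fourth shows that any projective IFS on $\PP^n$ acquires an attractor on
adding at most $3n$ maps, arbitrarily close to its own. The last shows that
the existence of an attractor is undecidable.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines when a real projective iterated function system has an
attractor. (Such a system is a finite family $\F=\{f_1,\dots,f_M\}$ of
projective transformations of $\PP^n$, acting on sets by
$\F(X)=\bigcup_i f_i(X)$. An attractor is a nonempty compact set $A=\F(A)$ such
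that $\F^m(X)\to A$ for every nonempty compact subset $X$ of some
neighborhood of $A$.) Barnsley and Vince \cite[Theorem 1]{BV} answered the
question for attractors that avoid a hyperplane: these are the attractors of
contractive systems. They also exhibited attractors that meet every
hyperplane, and proposed their study \cite[Example 3, Remark 1]{BV}.

Two lines of work bear on the general case. The first concerns
\emph{trapping regions}, which are nonempty open sets $U$ with
$\F(\overline U)\subset U$. Selgrade \cite{Se}, Avila, Bochi and Yoccoz
\cite{ABY}, and Bochi and Gourmelon \cite{BG} relate them to domination, that
is, to a uniform exponential gap between singular values. A trapping region,
however, yields only an attractor in the weaker sense of Conley, and this need
not be an attractor \cite[Example 6.2]{BV2}. The second concerns minimal
systems. An attractor is a minimal set, and an irrational rotation shows that
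the converse fails. Converses are known when one of the maps has an attracting
fixed point \cite{Sa}, and for circle homeomorphisms with no common invariant
measure \cite[Proposition 3.9]{BGMS}. We assume neither, and we find every
projective system for which a minimal Conley attractor fails to be an
attractor.

These exceptional systems are called \emph{twisted}. On an irreducible
subquotient that carries the leading eigenvalues, their matrices are tensor
products $\Rot(\theta_i)\otimes G_i$, where the rotation angles $\theta_i$ are
irrational multiples of $\pi$ that differ by rational multiples of $\pi$. In
place of the avoided hyperplane we use the \emph{depth} of a compact set, the
least codimension of a projective subspace disjoint from it. A set has depth
$1$ exactly when it avoids a hyperplane, and $\PP^n$ has depth $n+1$. Exact
definitions, including that of the $k$-core of a $k$-dominated IFS, are in
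Section~\ref{defs}. We write $\Gr_k$ for the Grassmannian of $k$-planes
($k$-dimensional linear subspaces) of $\R^{n+1}$, and $\F^t$ for the adjoint
IFS, formed by the transposed matrices.

\begin{theorem}\label{main}
Let $\F$ be a projective IFS on $\PP^n$, and let $1\le k\le n+1$. If $\F$ is
twisted, then it has no attractor. If $\F$ is not twisted, or if $k\ne2$, then
the following are equivalent.
\begin{enumerate}
\item $\F$ has an attractor of depth $k$.
\item $\F$ has a trapping region whose closure has depth $k$ and contains a
minimal set of depth $k$.
\item $\F$ is $k$-dominated and its $k$-core is a minimal set.
\item $\F$ is contractive on the closure of a trapping region
$\Omega\subset\Gr_k$, and the union of the subspaces $\PP(E)$, for $E$ in the
attractor of $\F$ in $\Omega$, is a minimal set.
\item $\F^t$ is $k$-dominated and, for each point $x$ of the $k$-core of $\F$,
every nonempty open $\F^t$-invariant subset of $\Gr_{k-1}$ has a member
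orthogonal to $x$.
\end{enumerate}
\end{theorem}

Every attractor has a depth, so the theorem covers all of them. For $k=1$ the
conditions on minimal sets and on $\Gr_0$ hold automatically, and we recover
statements (1), (2), (4) and (5) of \cite[Theorem 1]{BV}; see
Remark~\ref{remBV}. Our second result describes the attractors themselves.

\begin{theorem}\label{structure}
Let $A$ be an attractor of depth $k$ of a projective IFS $\F$. Then $k$ is the
least integer for which $\F$ is $k$-dominated. There are compact families
$\E=\F(\E)\subset\Gr_k$ and $\N=\F^{-1}(\N)\subset\Gr_{n+1-k}$ such that
\[
A=\bigcup_{E\in\E}\PP(E),\qquad
\text{basin of }A=\PP^n\setminus\bigcup_{N\in\N}\PP(N).
\]
In particular, $A$ avoids a hyperplane if and only if it contains no line.
\end{theorem}

Thus a noncontractive attractor in the projective plane is always a union of
lines, as in the picture accompanying \cite[Example 3]{BV}.

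Minimality can often be read from a few eigenvalues. Order the eigenvalues
$\lambda_1,\lambda_2,\dots$ of a matrix by decreasing modulus. Call the matrix
\emph{$j$-elliptic} if $\lambda_{j+1}=\overline{\lambda_j}$, the argument of
$\lambda_j$ is an irrational multiple of $\pi$, and no other eigenvalue has
the same modulus. The next theorem uses the mechanism found for subgroups of
$SL(3,\R)$ by Dey and Hurtado \cite[Section 5]{DH}.

\begin{theorem}\label{elliptic}
Let $\F$ be $k$-dominated and not twisted. Suppose that, for each $1\le j<k$,
$\F$ acts irreducibly on $\Lambda^j\R^{n+1}$ and some product of its matrices
is $j$-elliptic. Then $\F$ and $\F^t$ both have attractors of depth $k$.
\end{theorem}

These hypotheses can be met arbitrarily near any system.

\begin{theorem}\label{approx}
Let $\F$ be a projective IFS on $\PP^n$, let $k$ be the least integer for
which it is $k$-dominated, and let $\varepsilon>0$. One can add to $\F$ at
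most $3(k-1)\le3n$ maps, each within $\varepsilon$ of a map of $\F$, so that
the enlarged IFS and its adjoint have attractors of depth $k$. The attractor
of the enlarged IFS is within Hausdorff distance $\varepsilon$ of the $k$-core
of $\F$.
\end{theorem}

The creation of complex eigenvalues in the absence of domination goes back to
Ma\~n\'e \cite{Ma} and to Bonatti, D\'{\i}az and Pujals \cite{BDP}. There the
factors of a long product are perturbed independently. What is added here is
that three new matrices suffice for each index, however small $\varepsilon$
may be.

Finally, the conditions of Theorem~\ref{main} cannot be replaced by an
algorithm.

\begin{theorem}\label{undecidable}
There are $n$ and $M$ for which no algorithm decides whether $M$ given
matrices in $GL(n+1,\mathbb Q)$ define a projective IFS with an attractor.
\end{theorem}

Related undecidability results concern the geometry of affine attractors
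\cite{Du} and the existence of a common invariant cone \cite{Pr}.

\section{Organization}

Section~\ref{defs} fixes terminology and states what we use from \cite{BG}.
Section~\ref{examples} gives examples, and Section~\ref{trap} shows that every
trapping region shrinks to a core. Theorem~\ref{main} is proved in the order
\[
(1)\Rightarrow(2)\Rightarrow(3),\qquad
(4)\Leftrightarrow(3)\Leftrightarrow(5),\qquad (3)\Rightarrow(1).
\]
The first two groups of implications, together with Theorem~\ref{structure},
occupy Sections~\ref{s123} and~\ref{s345}.

The implication $(3)\Rightarrow(1)$ is the main step. Its difficulty is that
minimality lets us approach a point using products of \emph{some} length,
whereas an attractor requires products of \emph{every} large length.
Section~\ref{part1} reduces to an irreducible system. Section~\ref{part2}
records lengths in a subgroup of $\Z\times G$, with $G$ compact, and proves
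convergence when the part of length zero is transitive on a sphere.
Section~\ref{part3} shows that otherwise the system is twisted.

Theorems~\ref{elliptic} and~\ref{approx} are proved in Section~\ref{sell}, and
Theorem~\ref{undecidable} in Section~\ref{sund}. Section~\ref{remarks}
collects remarks and open questions.

\section{Iterated Function Systems, Depth, and Domination}\label{defs}

\subsection{Systems and attractors}
Put $d=n+1$ and $V=\R^d$. We fix a matrix for each $f_i$ and denote it by the
same letter; $\F^{-1}$ is the IFS of inverses. A \emph{word} is a product
$w=f_{i_m}\cdots f_{i_1}$, regarded together with its length $|w|=m\ge0$. The
point of $\PP^n$ defined by $v\neq0$ is $[v]$, and $\PP(E)$ is the projective
subspace defined by a linear subspace $E$. The distance $\dist$ between two
points is the sine of their angle. Limits of compact sets refer to the
Hausdorff metric $\dist_H$, which we also use on $\Gr_k$.

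The \emph{basin} of an attractor $A$ is the largest open set in which every
nonempty compact set $X$ satisfies $\F^m(X)\to A$. A set $X$ is
\emph{invariant} if $\F(X)\subset X$. A \emph{minimal set} is a nonempty
compact invariant set that contains no smaller one. We call $\F$
\emph{contractive} on an invariant set if its maps are contractions for some
metric inducing the topology of that set.

\begin{definition}
The \textbf{depth} of a nonempty compact set $X\subset\PP^n$ is the least
codimension of a linear subspace $N\subset V$, possibly zero, with
$\PP(N)\cap X=\emptyset$.
\end{definition}

\begin{definition}
The IFS $\F$ is \textbf{twisted} if there are invariant linear subspaces
$W_0\subsetneq W\subset V$ such that
\begin{enumerate}
\item[(i)] $\F$ acts irreducibly on $W/W_0$, and $f_1$ has the same spectral
radius there as on $V$;
\item[(ii)] under some identification $W/W_0=\R^2\otimes Z$, each $f_i$ acts
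as $\Rot(\theta_i)\otimes G_i$, where $G_i\in GL(Z)$,
$\theta_1\notin\pi\mathbb Q$ and $\theta_i-\theta_1\in\pi\mathbb Q$.
\end{enumerate}
Here $\Rot(\theta)$ is the rotation of $\R^2$ through $\theta$.
\end{definition}

\subsection{Domination}
Let $\sigma_1\ge\dots\ge\sigma_d$ denote singular values, and put
$\sigma_{d+1}=0$.

\begin{definition}
The IFS $\F$ is \textbf{$k$-dominated} if there are $C>0$ and $0<\tau<1$ such
that $\sigma_{k+1}(w)\le C\tau^{|w|}\sigma_k(w)$ for all words $w$.
\end{definition}

Every IFS is $d$-dominated. Both being $k$-dominated and being twisted pass
from $\F$ to $\F^t$. The following is contained in \cite[Theorem B]{BG} and
its proof.

\begin{proposition}[Bochi--Gourmelon]\label{BG}
Let $1\le k<d$. If a trapping region contains $\PP(E_0)$ for some $k$-plane
$E_0$ and misses $\PP(N_0)$ for some $(d-k)$-plane $N_0$, then $\F$ is
$k$-dominated. If $\F$ is $k$-dominated, then the cocycle that it defines over
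the full two-sided shift has a continuous dominated splitting. The dominating
bundle has dimension $k$ and depends only on the past, and the other bundle
depends only on the future.
\end{proposition}

Let $\E\subset\Gr_k$ and $\N\subset\Gr_{d-k}$ be the compact sets of values of
these two bundles. If $k=d$, put $\E=\{V\}$ and $\N=\{0\}$. Since any past can
be followed by any future, we have, for suitable $C>0$ and $0<\tau<1$:
\begin{enumerate}
\item[(a)] $\F(\E)=\E$ and $\F^{-1}(\N)=\N$.
\item[(b)] $V=E\oplus N$ for all $E\in\E$ and $N\in\N$.
\item[(c)] $\|wu\|\,\|e\|\le C\tau^{|w|}\|we\|\,\|u\|$ whenever $w$ is a word,
$e\in E\in\E$, and $wu\in N\in\N$.
\item[(d)] Each nonempty word $w$ preserves some $E_w\in\E$ and $N_w\in\N$,
and its eigenvalues on $E_w$ are strictly larger in modulus than those on
$N_w$.
\end{enumerate}
For $e\ne0$, property (c) gives
\begin{equation}\label{est}
\dist\bigl(w[e+u],\,w[e]\bigr)\le C\tau^{|w|}\,\|u\|/\|e\|.
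\end{equation}

\subsection{The core}
Let $\F$ be $k$-dominated.

\begin{definition}
The \textbf{$k$-core} of $\F$ is $K=\bigcup_{E\in\E}\PP(E)$. We also put
$R=\bigcup_{N\in\N}\PP(N)$ and $B=\PP^n\setminus R$. A compact set
$X\subset B$ is \textbf{full} if it meets $\PP(N+\R e)$ for all $N\in\N$ and
$[e]\in K$.
\end{definition}

By (a) and (b), $K=\F(K)$ is a compact set of depth $k$, and $B$ is an open
invariant neighborhood of $K$. A compact subset of $B$ of depth at least $k$
is full, because $N+\R e$ has codimension $k-1$.

\begin{lemma}\label{fill}
For each compact $Q\subset B$ there is a constant $c$ such that every point of
$\F^m(Q)$ is within $c\tau^m$ of $K$, and
$\dist_H(\F^m(X),K)\le c\tau^m$ for every full set $X\subset Q$. In
particular, a compact invariant subset of $B$ of depth at least $k$ contains
$K$.
\end{lemma}

\begin{proof}
By compactness, $\|u\|/\|e\|$ is bounded over all decompositions
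$[e+u]\in Q$ with $e\in E\in\E$ and $u\in N\in\N$. Fix $N\in\N$, and note that
$w^{-1}N\in\N$ for every word $w$. The first assertion now follows from
\eqref{est}. By (a), each point of $K$ is $w[e]$ for some $[e]\in K$ and
$|w|=m$. A full set $X$ contains a point $[e+u]$ with $u\in w^{-1}N$, and
\eqref{est} gives the second assertion.
\end{proof}

\section{Examples}\label{examples}

\noindent\textbf{EXAMPLE 1} [An attractor of depth two]: Let
\[
f_1=\begin{pmatrix}30&-40&0\\40&30&0\\0&0&1\end{pmatrix},\qquad
f_2=\begin{pmatrix}10&0&1\\0&10&0\\1&0&1\end{pmatrix}.
\]
The set $z^2<x^2+y^2$ is a trapping region, so $\F$ is $2$-dominated. The
matrix $f_1$ is $1$-elliptic. Its only nontrivial invariant subspaces are the
$xy$-plane and the $z$-axis, and $f_2$ preserves neither. So $\F$ is
irreducible and, the dimension being odd, not twisted. By
Theorem~\ref{elliptic}, both $\F$ and $\F^t$ have attractors that are unions
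of lines.\medskip

\noindent\textbf{EXAMPLE 2} [A twisted system]: Let $f_i=\Rot(\theta)\otimes
G_i$ on $\PP^3$, where $\theta\notin\pi\mathbb Q$ and the $G_i$ are invertible
$2\times2$ matrices with positive entries. Let $A_0\subset\PP^1$ be the
attractor of the $G_i$. The $2$-core is
$\{[z\otimes v]:[v]\in A_0\}\cong\PP^1\times A_0$, and every orbit in it is
dense. Yet for $x$ in the core, all points of $\F^m(x)$ have the same first
coordinate. So statement (3) of Theorem~\ref{main} holds and statement (1)
fails.\medskip

\noindent\textbf{EXAMPLE 3} [A core that is not minimal]: The maps $x+1$ and
$x/(x+1)$ of $\PP^1$ are parabolic, so the IFS they form is not $1$-dominated.
Its $2$-core $\PP^1$ contains the invariant interval $[0,\infty]$. Hence there
is no attractor.

\section{Trapping Regions}\label{trap}

The next two lemmas are a form of Selgrade's theorem \cite{Se}; compare also
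the proof of \cite[Theorem B]{BG}. We prove the version that we need.

\begin{lemma}\label{linear}
If $g$ is a projective transformation and $Q$ is a nonempty compact set with
$g(Q)\subset\operatorname{int}Q$, then $Z=\bigcap_{m\ge0}g^m(Q)$ is a
projective subspace.
\end{lemma}

\begin{proof}
Suppose that a line $\PP(L)$ contains two points of $Z$ but does not lie in
$Z$. Let $h:L\to V$ be a nonzero limit of scalar multiples of $g^{-m}|_L$,
along a sequence $m\to\infty$. It defines a continuous map on the connected
set $\PP(L)\setminus\PP(\ker h)$, which omits at most one point of the line.
This map sends points of $Z$ into $Z$, and all other points into
$\PP^n\setminus\operatorname{int}Q$. Points of both kinds occur, and the two
target sets are closed and disjoint. This is a contradiction.
\end{proof}

\begin{lemma}\label{trapping}
If $U$ is a trapping region and $\overline U$ has depth $k$, then $\F$ is
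$k$-dominated, $\overline U\subset B$, and $\F^m(\overline U)\to K$.
\end{lemma}

\begin{proof}
We may assume that $U\ne\PP^n$. Choose $g$ diagonalizable over $\C$ and so
close to $f_1$ that $g(\overline U)\subset U$. By Lemma~\ref{linear},
\[
\bigcap_m g^m(\overline U)=\PP(E_0)\subset U,\qquad
\bigcap_m g^{-m}(\PP^n\setminus U)=\PP(N_0)\subset\PP^n\setminus\overline U
\]
for subspaces $E_0$ and $N_0$. A recurrent point of $g$ lies in the first set
if its forward orbit meets $U$, and in the second otherwise. Recurrent points
span $V$, since $V$ is a sum of eigenlines and of planes on which $g$ is
conjugate to a multiple of a rotation. Hence $V=E_0\oplus N_0$. It follows
that $k=\dim E_0$, and $\F$ is $k$-dominated by Proposition~\ref{BG}.

Next let $0\ne u\in N\in\N$. By (a) there are words $w_m$ of length $m$ with
$w_mN\in\N$. Fix $E\in\E$ and pass to a subsequence along which $w_mE$
converges. After a small change of $N_0$, keeping $\PP(N_0)$ disjoint from
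$\overline U$, the limit is complementary to $N_0$. For large $m$ there are
then vectors $e_m\in E$ with
\[
w_m(u+e_m)\in N_0,\qquad \|w_me_m\|\le c\,\|w_mu\|,
\]
where $c$ does not depend on $m$. By (c), $e_m\to0$. Since $U$ is invariant,
$[u+e_m]\notin U$, and so $[u]\notin U$. Thus $R\cap U=\emptyset$. Each point
of $R$ is mapped into $R$ by some $f_i$, so $R\cap\overline U=\emptyset$ as
well. Now apply Lemma~\ref{fill}.
\end{proof}

\section{Proof that $(1)\Rightarrow(2)\Rightarrow(3)$ in Theorem~\ref{main},
and the Proof of Theorem~\ref{structure}}\label{s123}

In this section and the next, $\F$ is allowed to be twisted.

\begin{lemma}[{Theorem~\ref{main}, $(1)\Rightarrow(2)\Rightarrow(3)$}]
\label{l123}
Statement $(1)$ implies $(2)$, and $(2)$ implies $(3)$. An attractor of depth
$k$ equals the $k$-core.
\end{lemma}

\begin{proof}
Let $A$ be an attractor of depth $k$. It is minimal, since $\F^m(x)\to A$ for
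all $x\in A$. By \cite[Lemma 1(i)]{BV}, there is a trapping region
$U\supset A$ whose closure lies in the basin of $A$. Let $k'$ be the depth of
$\overline U$. By Lemma~\ref{trapping}, $A=\lim\F^m(\overline U)$ is the
$k'$-core. Hence $k'=k$, which gives (2).

If (2) holds, then $\F$ is $k$-dominated and the minimal set lies in $B$, by
Lemma~\ref{trapping}. By Lemma~\ref{fill} this set contains $K$, so it equals
$K$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{structure}}]
We have just seen that $A=K$. By Lemma~\ref{fill}, the iterates of a compact
subset of $B$ enter every neighborhood of $A$, so $B$ lies in the basin. If
$x\in R$, then $\F^m(x)$ meets $R$ for every $m$, so $x$ is not in the basin.

Suppose that $\F$ is $j$-dominated with $j<k$. By (d) applied to $f_1$, the
$j$-core meets $A$. It therefore contains the minimal set $A$, which is
impossible because its depth is $j$. Finally, $A$ contains a line if $k\ge2$,
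and every line meets every hyperplane.
\end{proof}

\section{Proof that $(4)\Leftrightarrow(3)\Leftrightarrow(5)$ in
Theorem~\ref{main}}\label{s345}

\begin{lemma}[{Theorem~\ref{main}, $(3)\Leftrightarrow(4)$}]\label{l34}
Statements $(3)$ and $(4)$ are equivalent. Moreover, if $\F$ is $k$-dominated,
then $K$ has arbitrarily small neighborhoods that are trapping regions with
closure of depth $k$.
\end{lemma}

\begin{proof}
Let $\F$ be $k$-dominated. We use an adapted metric, as in \cite{BG}. Fix
$\tau<\alpha<1$, and on the open invariant set
$\{E\in\Gr_k:\PP(E)\subset B\}$ put
\[
\Delta(E,E')=\sum_{m\ge0}\alpha^{-m}\max_{|w|=m}\dist_H(wE,wE').
\]
By \eqref{est}, comparing both planes with a member of $\E$, the series
converges locally uniformly. So $\Delta$ is a continuous metric with
$\Delta\ge\dist_H$, and each $f_i$ contracts it by the factor $\alpha$. A
small $\Delta$-neighborhood $\Omega$ of $\E$ is thus a trapping region, $\F$
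is contractive on $\overline\Omega$, and its attractor there is $\E$ by (a).
This proves $(3)\Rightarrow(4)$. The sets $U=\bigcup_{E\in\Omega}\PP(E)$ prove
the last assertion.

Conversely, assume (4) and define the trapping region $U$ by the same formula.
By contractivity, $f_1^m(\overline U)$ converges to $\PP(E_0)$ for a single
$k$-plane $E_0$. Lemma~\ref{trapping}, applied to the IFS $\{f_1\}$, shows
that $\overline U$ has the same depth as this limit, namely $k$. Applied to
$\F$, it then shows that $\F$ is $k$-dominated and that the union in (4),
which is $\lim\F^m(\overline U)$, equals $K$.
\end{proof}

\begin{lemma}[{Theorem~\ref{main}, $(3)\Leftrightarrow(5)$}]
Statements $(3)$ and $(5)$ are equivalent.
\end{lemma}

\begin{proof}
Assume (3). Let $x\in K$, let $\Omega\subset\Gr_{k-1}$ be open and
$\F^t$-invariant, and let $L\in\Omega$. Since $K$ has depth $k$, it meets
$\PP(L^\perp)$. By minimality some $wx$ is so close to $\PP(L^\perp)$ that it
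is orthogonal to a plane $L'\in\Omega$. Then $w^tL'\in\Omega$ is orthogonal to
$x$.

Assume (5), and let $X\subset K$ be a minimal set. The set of
$L\in\Gr_{k-1}$ with $\PP(L^\perp)\cap X=\emptyset$ is open and
$\F^t$-invariant. None of its members is orthogonal to a point of $X$, so it
is empty. Hence $X$ has depth at least $k$, and $X=K$ by Lemma~\ref{fill}.
\end{proof}

\section{Part 1 of the Proof that $(3)\Rightarrow(1)$ in Theorem~\ref{main}}
\label{part1}

In this section $\F$ is $k$-dominated and $K$ is minimal. Let $W$ be the sum
of the planes in $\E$, and let $W_0=W\cap\bigcap_{N\in\N}N$. Both subspaces
are invariant, by (a). The \emph{reduced system} is the IFS induced by $\F$ on
$W/W_0$. Let $q:W\to W/W_0$ be the quotient map.

For $E\in\E$ and $N\in\N$ we have $W=E\oplus(N\cap W)$ and
$W_0\subset N\cap W$. Hence the planes $q(E)$ and $q(N\cap W)$ form compact
families that satisfy (a), (b) and (d) for the reduced system, with the same
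$k$. The map $q$ is defined and continuous on $K$, and $q(K)$ is minimal.

\begin{lemma}\label{reduced}
The reduced system is irreducible. Up to isomorphism, it is the only
irreducible subquotient of $V$ on which $f_1$ attains its spectral radius.
\end{lemma}

\begin{proof}
Let $W'\subset W$ be invariant and not contained in $W_0$. Then $W'$ contains
a vector $e+u$ with $0\ne e\in E\in\E$ and $u\in N\in\N$. Choose words $w_m$
of length $m$ with $w_mN\in\N$. By \eqref{est}, the points $w_m[e+u]$ approach
$K$. So $\PP(W')$ meets $K$, and by minimality contains it. Thus $W'=W$.

Since $E_{f_1}$ injects into $W/W_0$, property (d) shows that $f_1$ has
smaller spectral radius on $W_0$ and on $V/W$. The second assertion follows
from the Jordan--H\"older theorem.
\end{proof}

We aim at the following uniform convergence:
\begin{equation}\label{unif}
\F^{m_\nu}(x_\nu)\to K\quad\text{whenever }x_\nu\in K\text{ and }
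m_\nu\to\infty.
\end{equation}

\begin{lemma}\label{lift}
If \eqref{unif} holds for the reduced system and the set $q(K)$, then $K$ is
an attractor of $\F$.
\end{lemma}

\begin{proof}
We first prove \eqref{unif} for $\F$. Let $K'$ be a subsequential limit of
$\F^{m_\nu}(x_\nu)$. Fix $j$, and pass to a further subsequence along which
$\F^{m_\nu-j}(x_\nu)$ converges to a set $X\subset K$. By hypothesis
$q(X)=q(K)$. So for each $[e]\in K$, the set $X$ contains a point $[e+u]$ with
$u\in W_0$. In particular $X$ is full. As $K'=\F^j(X)$, Lemma~\ref{fill} with
$Q=K$ gives $\dist_H(K',K)\le c\tau^j$. Since $j$ is arbitrary, $K'=K$.

Now let $\varepsilon>0$. By \eqref{unif} and continuity, there are $m_0$ and a
neighborhood $O$ of $K$ such that $\dist_H(\F^{m_0}(x),K)<\varepsilon$ for all
$x\in O$. If $X\subset B$ is nonempty and compact, then
$\F^{m-m_0}(X)\subset O$ for large $m$, by Lemma~\ref{fill}. Hence
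$\dist_H(\F^m(X),K)\le\varepsilon$ for large $m$.
\end{proof}

\section{Part 2 of the Proof that $(3)\Rightarrow(1)$ in Theorem~\ref{main}}
\label{part2}

We now work with the reduced system and drop $q$ from the notation. Thus $\F$
is irreducible on $V$, properties (a), (b) and (d) hold, and $K$ is minimal.

Let $\Sg_m$ be the set of real multiples of words of length $m$, and let $\Sg$
be the closure of $\bigcup_m\Sg_m$ in $\End(V)$. Let $r$ be the least rank of
a nonzero element of the semigroup $\Sg$. The construction in the next lemma
is standard in the theory of matrix products; see \cite{AMS,BQ}.

\begin{lemma}\label{group}
There are a word $\gamma$ of length $\ell\ge1$, a projection $\Pi\in\Sg$ that
commutes with $\gamma$ and has as image an $r$-plane $Y\subset E_\gamma$, an
inner product on $Y$, and a compact group $G\subset O(Y)$ containing $-1$,
such that
\begin{enumerate}
\item[(i)] $\Pi\Sg\Pi=\{c\,h\Pi:c\in\R,\ h\in G\}$;
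\item[(ii)] $\gamma|_Y=\rho g$ with $\rho>0$ and $g\in G$, and
$\rho^{-j}\gamma^j-g^j\Pi\to0$;
\item[(iii)] $G$ is transitive on the unit sphere of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in\Sg$ have rank $r$. By irreducibility, $asa\ne0$ for some word $s$.
Then $sa$ and $(sa)^2$ both have rank $r$, so $sa$ has exactly $r$ nonzero
eigenvalues, counted with multiplicity. Approximating $sa$ by multiples of
words, we find a nonempty word $\gamma$ with
$|\lambda_r(\gamma)|>|\lambda_{r+1}(\gamma)|$. (If $r=\dim V$, take
$\gamma=f_1$.) Let $\Pi$ be the spectral projection for its first $r$
eigenvalues, and let $Y$ be the image of $\Pi$.

Every limit of $\gamma^j/\|\gamma^j\|$ vanishes on $\ker\Pi$, so it is
invertible on $Y$ by the choice of $r$. The powers of $\gamma|_Y$ are
therefore relatively compact in $PGL(Y)$. A compact subsemigroup of a
topological group is a group, so these powers return arbitrarily close to the
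identity. Hence $\Pi$ is a limit of multiples of $\gamma^j$, with
$j\to\infty$. This gives $\Pi\in\Sg$ and, by (d), $Y\subset E_\gamma$.

The nonzero elements of the closed cone $\Pi\Sg\Pi$ are invertible on $Y$.
They form a compact subsemigroup, hence a subgroup, of $PGL(Y)$. Let $G$
consist of their restrictions to $Y$ that have determinant $\pm1$, and choose
a $G$-invariant inner product. Then (i) and (ii) hold.

If $x,y\in\PP(Y)\subset K$, there are words $s_\nu$ with $s_\nu x\to y$. Then
$\Pi s_\nu\Pi x\to y$, so $y\in Gx$. Since $-1\in G$, (iii) follows.
\end{proof}

To keep track of lengths, let $\delta(m,h)$ be the distance in operator norm
from $h\Pi$ to $\Sg_m$, for $m\ge0$ and $h\in G$. Define
\[
D=\{(m,h)\in\Z\times G:\ \delta(m+j\ell,\,g^jh)\to0\text{ as }j\to\infty\},
\]
and let $D_m=\{h:(m,h)\in D\}$.

\begin{lemma}\label{graded}
The set $D$ is a closed subgroup of $\Z\times G$, with these properties.
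\begin{enumerate}
\item[(i)] If $s$ is a word and $\Pi s\Pi$ is a nonzero multiple of $h\Pi$,
with $h\in G$, then $h\in D_{|s|}$.
\item[(ii)] The union of the $D_m$ is dense in $G$. The group $D_0$ contains
$-1$ and is normal in $G$, and $G/D_0$ is abelian.
\item[(iii)] Each $D_m$ is a coset of $D_0$, and
$\max_{h\in D_m}\delta(m,h)\to0$ as $m\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Left multiplication by $\rho^{-j}\gamma^j$ gives
$\delta(m+j\ell,g^jh)\le\kappa\,\delta(m,h)$, where
$\kappa=\sup_j\|\rho^{-j}\gamma^j\|$. So in the definition of $D$ it is enough
to have convergence along a subsequence. The functions $\delta(m,\cdot)$ have
a common Lipschitz constant, so $D$ is closed. It contains $(0,-1)$ and all
integer powers of $(\ell,g)$.

Let $j\to\infty$ along a sequence with $g^j\to1$. If $(m,h)$ and $(m',h')$ are
in $D$, then $h\Pi$ and $h'\Pi$ are limits of elements of $\Sg_{m+j\ell}$ and
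$\Sg_{m'+j\ell}$. So $hh'\Pi$ is a limit of elements of $\Sg_{m+m'+2j\ell}$,
and $D$ is a semigroup. The words $\gamma^js\gamma^j$ prove (i) in the same
way. The compact semigroup $D_0$ is a group. If $a=(m,h)\in D$, then
$b=(\ell,g)^{-m}a^\ell$ lies in $\{0\}\times D_0$, and so
$a^{-1}=b^{-1}(\ell,g)^{-m}a^{\ell-1}\in D$. Thus $D$ is a group.

Density in (ii) follows from (i) and Lemma~\ref{group}(i). Commutators of
elements of $D$ lie in $\{0\}\times D_0$. Hence $D_0$ contains all commutators
of $G$, and (ii) follows.

The projection of $D$ to $\Z$ is $p\Z$ for some $p\ge1$. We claim that $p=1$.
For $a\in\Z/p\Z$, let $V_a$ be the span of the planes $sY$ with $|s|\equiv a$.
The union of the $\PP(V_a)$ is closed and invariant and meets $K$, so it
contains $K$. Hence $E_{f_1}$ lies in a single $V_a$. Being $f_1$-invariant,
it also lies in $V_{a+1}$. By irreducibility there is a word $w$ with
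$\Pi wE_{f_1}\ne0$. Then $\Pi ws\Pi\ne0$ for some $s$ with $|s|\equiv a$, and
also for some $s$ with $|s|\equiv a+1$. By (i), both $|w|+a$ and $|w|+a+1$
vanish modulo $p$. So $p=1$, and every $D_m$ is a coset of $D_0$.

Finally, $D_{m+j\ell}=g^jD_m$. By equicontinuity, the convergence that defines
$D$ is uniform on the compact sets $D_0,\dots,D_{\ell-1}$. This proves (iii).
\end{proof}

\begin{lemma}\label{transitive}
If $D_0$ is transitive on $\PP(Y)$, then \eqref{unif} holds.
\end{lemma}

\begin{proof}
We may assume that $x_\nu\to x$. Since $\F^{m_\nu}(x_\nu)\subset K$, it
suffices to show that any open set $O$ meeting $K$ meets $\F^{m_\nu}(x_\nu)$
for all large $\nu$. By irreducibility there is a word $s$ such that
$z=\Pi sx\in\PP(Y)$ is defined. By minimality there is a word $w$ with
$wz\in O$.

Put $n_\nu=m_\nu-|s|-|w|$. As $D_{n_\nu}$ is a coset of a transitive group, it
contains an element $h_\nu$ with $h_\nu z=z$. By Lemma~\ref{graded}(iii),
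there are $a_\nu\in\Sg_{n_\nu}$ with $a_\nu-h_\nu\Pi\to0$. The points
$wa_\nu sx_\nu$ belong to $\F^{m_\nu}(x_\nu)$ and converge to $wz$.
\end{proof}

\section{Part 3 of the Proof that $(3)\Rightarrow(1)$ in Theorem~\ref{main}:
Twisted Systems}\label{part3}

The next two lemmas keep the setting of Section~\ref{part2}.

\begin{lemma}\label{circle}
If $D_0$ is not transitive on $\PP(Y)$, then $r=2$, $G=SO(2)$, and $D_0$ is
finite.
\end{lemma}

\begin{proof}
Clearly $r\ge2$. Suppose that $r\ge3$, and let $H\subset G$ be the stabilizer
of a unit vector. The compact abelian Lie group $G/D_0H$ is the image of the
sphere $G/H$ under a continuous open map. So it is a torus, say of dimension
$a$. The sphere is simply connected, so this map lifts to $\R^a$. The image of
the lift is open and compact, whence $a=0$. Thus $G=D_0H$ and $D_0$ is
transitive, contrary to assumption.

So $r=2$, $G\supset SO(2)$, and $D_0$ is finite. The commutator subgroup of
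$O(2)$ is infinite, so $G\ne O(2)$ by Lemma~\ref{graded}(ii).
\end{proof}

\begin{lemma}\label{tensor}
If $D_0$ is not transitive on $\PP(Y)$, then $k=2$ and the matrices of $\F$
have the form $\Rot(\theta_i)\otimes G_i$, with $\theta_1\notin\pi\mathbb Q$
and $\theta_i-\theta_1\in\pi\mathbb Q$.
\end{lemma}

\begin{proof}
Using Lemma~\ref{circle}, identify $Y$ with $\C$ and $G$ with the unit circle.
Let $y_0\in Y$ correspond to $1$. Then $D_0$ is a finite group of roots of
unity, and $D_m=\omega^mD_0$ for some $\omega\in G$. By
Lemma~\ref{graded}(ii), $\omega$ is not a root of unity. For each word $s$ put
$\varphi_s=\Pi s:V\to\C$, and write $\varphi=\Pi$ for the case of the empty
word.

\emph{A complex structure.} By irreducibility, the real linear map
$v\mapsto(\varphi_s(v))_s$ is injective. Its image is a complex vector space,
because the planes $wY$ span $V$ and each map $\Pi sw|_Y$ is complex linear.
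This gives $V$ a complex structure, extending that of $Y$, for which all the
$\varphi_s$ are complex linear. Since $\varphi_sf_i=\varphi_{sf_i}$, so are
the $f_i$.

By Lemma~\ref{graded}(i), $\varphi_s(y_0)\in\R\,\omega^{|s|}D_0$ for every
word $s$. Therefore
\begin{equation}\label{phase}
\varphi_s(v)\,\overline{\varphi(v)}\in\R\,\omega^{|s|}D_0
\end{equation}
whenever $v=wy_0$. The right side is a finite union of real lines, so by
minimality \eqref{phase} holds for all $[v]\in K$.

\emph{The value of $k$.} By (d), $E_\gamma$ is a complex subspace. If
$E_\gamma\ne Y$, choose $0\ne u\in E_\gamma\cap\ker\varphi$ and a word $s$
with $\varphi_s(u)\ne0$. Apply \eqref{phase} to $v=y_0+zu$. It says that
$\varphi_s(y_0)+z\varphi_s(u)$ lies in a finite union of real lines for all
$z\in\C$, which is absurd. Hence $E_\gamma=Y$, $k=2$, and
$\ker\varphi=N_\gamma$.

It follows that $\ker\varphi_s=s^{-1}N_\gamma\in\N$ for all $s$. By (b) and
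compactness, these kernels stay a positive distance from $y_0$. So there is
$c>0$ with
\begin{equation}\label{lower}
|\varphi_s(y_0)|\ge c\,\|\varphi_s\|\quad\text{for all words }s.
\end{equation}

\emph{A real form.} For $v\in V$ define the real subspace
\[
Z(v)=\{u\in V:\varphi_s(u)\in\R\,\varphi_s(v)\text{ for all words }s\},
\]
and put $Z=Z(y_0)$. Then $Z(zv)=zZ(v)$ for $z\in\C^*$, and
$wZ(v)\subset Z(wv)$ for every word $w$. In particular $\gamma Z=gZ$.

Fix $i$, and let $v_j=\gamma^jf_iy_0/\varphi(\gamma^jf_iy_0)$. By
Lemma~\ref{group}(ii), $v_j\to y_0$. By \eqref{lower}, the ratios
$\varphi_s(v_j)/\varphi_s(y_0)$ tend to $1$ uniformly in $s$. By \eqref{phase}
they lie in $\R D_0$. For large $j$ they are therefore all real and nonzero,
so that $Z(v_j)=Z$. Hence $\gamma^jf_iZ$ is contained in a complex multiple of
$Z$, and equals it by dimension. Since $\gamma Z=gZ$, we conclude that
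$f_iZ=\zeta_iZ$ for some complex number $\zeta_i$ of modulus one.

The $\varphi_s$ separate points and do not vanish at $y_0$, so
$Z\cap\sqrt{-1}\,Z=0$. The complex span of $Z$ is nonzero and invariant, so
$V=\C\otimes_\R Z$. Thus $f_i=\zeta_i\otimes G_i$, with
$G_i=\zeta_i^{-1}f_i|_Z$. Finally, $\varphi$ is real on $Z$. So the nonzero
number $\varphi(f_iy_0)$ lies both in $\R\zeta_i$ and in $\R\,\omega D_0$.
Hence $\zeta_i\in\omega D_0$, and we may take $\theta_i=\arg\zeta_i$.
\end{proof}

\begin{proof}[\textbf{End of the proof of Theorem~\ref{main}}]
Assume (3), and form $D_0$ for the reduced system. If $D_0$ is transitive,
then $K$ is an attractor, by Lemmas~\ref{transitive} and~\ref{lift}. If it is
not, then $k=2$ and $\F$ is twisted, by Lemmas~\ref{tensor}
and~\ref{reduced}. This proves $(3)\Rightarrow(1)$.

It remains to show that a twisted IFS has no attractor. Suppose that it has
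one. By Lemma~\ref{l123} the attractor is a minimal core. By
Lemma~\ref{reduced} the reduced system has the form
$\Rot(\theta_i)\otimes G_i$. We pass to the reduced system, in which $K$ is
still minimal and $\F^m(x)\to K$ for $x\in K$.

The points $[z\otimes v]$ form a closed invariant set $X$. They span the
space, so one of them lies outside $\PP(N_{f_1})$, and its iterates under
$f_1$ approach $\PP(E_{f_1})$. Thus $X$ meets $K$, and $K\subset X$. The
continuous map $\psi[z\otimes v]=[z]$ from $X$ to $\PP^1$ carries $f_i$ to
rotation by $\theta_i$. Since $\theta_1\notin\pi\mathbb Q$, we have
$\psi(K)=\PP^1$. Choose $p\ge1$ with $p(\theta_i-\theta_1)\in\pi\Z$ for all
$i$. Then $\psi(\F^m(x))$ has at most $p$ points, so it cannot converge to
$\PP^1$. This is a contradiction.
\end{proof}

\section{Elliptic Words and the Proofs of Theorems~\ref{elliptic}
and~\ref{approx}}\label{sell}

\begin{proof}[\textbf{Proof of Theorem~\ref{elliptic}}]
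Let $X\subset K$ be a minimal set. We show by induction on $j\le k$ that $X$
contains $\PP(Y)$ for some $j$-plane $Y$. This is clear for $j=1$. Assume it
for some $j<k$, and let $\gamma$ be a $j$-elliptic word. Let $V_1$ be its
spectral subspace for $\lambda_1,\dots,\lambda_{j-1}$, and $V_2$ the one for
$\lambda_j,\lambda_{j+1}$.

The eigenvalues of largest modulus of $\Lambda^j\gamma$ belong to the
$2$-plane $L=(\Lambda^{j-1}V_1)\wedge V_2$. On $L$, the map $\Lambda^j\gamma$
is conjugate to a multiple of an irrational rotation. By irreducibility we can
replace $Y$ by some $wY$ so that the line $\Lambda^jY$ has nonzero spectral
projection to $L$. The planes $\gamma^mY$ then accumulate at $V_1+\R v$ for
every nonzero $v\in V_2$. Hence $X\supset\PP(V_1\oplus V_2)$, which completes
the induction.

So $X$ has depth at least $k$, and $X=K$ by Lemma~\ref{fill}.
Theorem~\ref{main} now applies. The hypotheses are unchanged by transposition,
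so the same conclusion holds for $\F^t$.
\end{proof}

In the rest of this section, $\varepsilon$ is so small that the open
$\varepsilon$-balls about the $f_i$, in operator norm, consist of invertible
matrices. A matrix in one of these balls is called \emph{nearby}. For a fixed
$j$ with $1\le j<d$, we say that a matrix has a \emph{gap} if
$|\lambda_j|>|\lambda_{j+1}|$. The next lemma adapts Ma\~n\'e's argument
\cite{Ma}, using the pigeonhole principle to make one perturbation serve many
times.

\begin{lemma}\label{gap}
Suppose that, for all nearby $g_1$ and $g_2$, every word in
$\F\cup\{g_1,g_2\}$ in which the letter $g_2$ occurs exactly once has a gap.
Then $\F$ is $j$-dominated.
\end{lemma}

\begin{proof}
The matrix $f_1$ has a gap. Let $V=Y\oplus N$ be the corresponding spectral
splitting, with $\dim Y=j$. Let $\N'$ be the closure of the set of planes
$a^{-1}N$, where $a$ runs over the words in $\F$.

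\emph{Step 1: angles.} Let $\mu$ be the leading eigenvalue of $\Lambda^jf_1$.
Let $v$ and $\phi$ be right and left eigenvectors for $\mu$, with $\phi(v)=1$.
Fix a nearby $g_1$ and words $a,b$ in $\F\cup\{g_1\}$, and put
\[
c(g)=\phi\bigl(\Lambda^j(agb)\,v\bigr).
\]
Then $c(g)\ne0$ if and only if $agbY\cap N=0$. In that case the leading
eigenvalue of $\mu^{-2m}\Lambda^j(f_1^{2m}agb)$ tends to $c(g)$ as
$m\to\infty$. By hypothesis this eigenvalue is real, nonzero and continuous in
$g$ on the $\varepsilon$-ball about $f_i$, so its sign is constant there.
Hence $c$ does not take both signs on the ball.

The polynomial $c$ is affine in each entry of $g$, and it is not identically
zero because $c(a^{-1}b^{-1})=1$. Its value at the center of a cube is its
mean over the cube. So $c$ has no zero in the ball.

It follows that there is $\eta>0$ with this property: if $g_1$ is within
$\varepsilon/2$ of some $f_i$, and $w$ is a word in $\F\cup\{g_1\}$, then the
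least angle between $wY$ and any member of $\N'$ is at least $\eta$. Indeed,
we may assume $w$ nonempty, since $f_1Y=Y$. If the angle between $wY$ and
$a^{-1}N$ were very small, a small rotation would make them intersect. The
rotation could be absorbed into the leftmost letter of $w$, producing a zero
of $c$.

\emph{Step 2: bounded growth.} Call $T\in\End(V)$ a \emph{shear along} $N'$ if
$T(V)\subset N'\subset\ker T$. Given a word $w=f_{i_m}\cdots f_{i_1}$ and
$N_m\in\N'$, put
\[
w_t=f_{i_t}\cdots f_{i_1},\qquad Y_t=w_tY,\qquad N_t=w_tw^{-1}N_m\in\N'
\qquad(0\le t\le m).
\]
Each complement of $N_t$ equals $(I+S)Y_t$ for a unique shear $S$ along $N_t$,
which we call its \emph{coordinate}. It is the difference of the projections
along $N_t$ onto that complement and onto $Y_t$. By Step 1, the planes $w'Y$,
with $w'$ a word in $\F\cup\{g_1\}$ and $g_1$ as there, have coordinates of
norm at most $C_0=2/\sin\eta$.

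Choose $\beta>0$ such that $(I+T)f_i$ is within $\varepsilon/2$ of $f_i$
whenever $\|T\|\le\beta$. Let $T_0$ be a shear along $N_0$, and put
$T_t=w_tT_0w_t^{-1}$. We claim that
\begin{equation}\label{bounded}
\|T_t\|\le C_1\|T_s\|\quad\text{for }s\le t,\qquad\text{where }C_1=C_0/\beta.
\end{equation}
To see this, scale so that $\|T_s\|=\beta$, and replace the letter $f_{i_s}$
by $g_1=(I+T_s)f_{i_s}$. (If $s=0$, first append a letter $f_{i_0}=f_1$ on the
right.) The image of $Y$ at time $t$ then has coordinate $T_t$, so
$\|T_t\|\le C_0$.

\emph{Step 3: decay.} Let $\Theta_m$ be the supremum of $\|T_m\|/\|T_0\|$ over
all $w$ of length $m$, all $N_m\in\N'$ and all shears $T_0\ne0$ along $N_0$.
This sequence is submultiplicative. Suppose that $\Theta_m\ge1$ for all $m$.
By \eqref{bounded} and scaling, there are then arbitrarily long sequences with
\[
\beta'\le\|T_t\|\le\beta\quad(0\le t\le m),\qquad
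\text{where }\beta'=\beta/(2C_1^2).
\]
Fix an integer $p>C_0/\beta'$, and let $\xi>0$. If $m$ is large, the
pigeonhole principle gives times $1\le t_1<\dots<t_p$ at which the same letter
$f$ occurs and $\|T_{t_a}-T_{t_1}\|<\xi$. At each of these times replace $f$
by the single matrix $g_1=(I+T_{t_1})f$. Let $S_a$ be the coordinate of the
resulting image of $Y$ at time $t_a$. We show by induction that
\begin{equation}\label{sum}
S_a=a\,T_{t_a}+O(\xi)\qquad(1\le a\le p),
\end{equation}
with constants independent of $m$ and $\xi$.

We have $S_1=T_{t_1}$. Transport $S_a$ to time $t=t_{a+1}$ by the unperturbed
letters, obtaining a shear $S'$ along $N_t$ of norm at most $C_0$. By
\eqref{bounded}, applied to the shear $S_a-aT_{t_a}$, we have
$S'=aT_t+O(\xi)$. The perturbed plane at time $t$ is $(I+T_{t_1})(I+S')Y_t$.
It is within $O(\xi)$ of
\[
(I+T_t)(I+S')Y_t=(I+S'+T_t)Y_t .
\]
Both planes have bounded coordinates, so these coordinates differ by $O(\xi)$.
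This proves \eqref{sum}. For small $\xi$ it gives $\|S_p\|>C_0$, a
contradiction.

Hence $\Theta_m$ decays exponentially. Given a word $w$ of length $m$ and unit
vectors $e\in Y$ and $u\in w^{-1}N$, there is a shear $T$ along $w^{-1}N$ with
$Te=u$ and $\|T\|\le1/\sin\eta$. Thus $\|wu\|\le\Theta_m\|we\|/\sin\eta$. By
the min--max description of singular values,
$\sigma_{j+1}(w)\le\Theta_m\,\sigma_j(w)/\sin\eta$.
\end{proof}

\begin{proposition}\label{three}
If $\F$ is not $j$-dominated, then there are nearby matrices $g_1,g_2,g_3$ and
a $j$-elliptic word in $\F\cup\{g_1,g_2,g_3\}$ in which $g_3$ occurs exactly
once.
\end{proposition}

\begin{proof}
Lemma~\ref{gap} gives nearby $g_1,g_2$ and a word $h$ without a gap, in which
$g_2$ occurs once. Any small change in $h$ can be obtained by a small change
in $g_2$. Put $h$ in rational canonical form. In each companion block, move
the roots slightly, preserving their moduli and their symmetry under
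conjugation, until they are distinct and have arguments in $\pi\mathbb Q$.

Some power $h^p$ is now diagonalizable over $\R$, with positive eigenvalues
and $\lambda_j=\lambda_{j+1}$. Such a matrix is a limit of $j$-elliptic
matrices. We reach one of them by replacing the leftmost letter of the word
$h^p$ by a nearby matrix $g_3$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{approx}}]
If $k=1$, then the $1$-cores of $\F$ and $\F^t$ are minimal by
Lemma~\ref{fill}, and Theorem~\ref{main} applies. Let $k\ge2$. By
Lemma~\ref{l34}, there is a trapping region $U\supset K$ whose closure has
depth $k$ and lies within the prescribed distance of $K$. Decrease
$\varepsilon$ so that all nearby matrices map $\overline U$ into $U$. By
Lemma~\ref{trapping}, any enlargement of $\F$ by nearby matrices is
$k$-dominated, and its core lies between $K$ and $\overline U$.

Apply Proposition~\ref{three} for each $j<k$. This gives a tuple of $3(k-1)$
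nearby matrices and $j$-elliptic words $h_j$. On a small neighborhood
$\mathcal O$ of this tuple, the eigenvalues $\lambda_j,\lambda_{j+1}$ of $h_j$
remain a nonreal pair, separated in modulus from the others. Since one new
letter occurs exactly once in $h_j$, the argument of $\lambda_j(h_j)$ is an
open function on $\mathcal O$. So all the $h_j$ are $j$-elliptic on a residual
subset of $\mathcal O$.

The condition that the words in the tuple span $\End(\Lambda^jV)$, for every
$j<k$, is Zariski open. It holds if one matrix is diagonal with distinct prime
entries and another has no vanishing minor. So it holds on an open dense
subset of $\mathcal O$. It implies irreducibility on each $\Lambda^jV$. It
also excludes a twisted system, whose matrices would commute with
$\Rot(\pi/2)\otimes I$. Choose a tuple in both subsets and apply
Theorem~\ref{elliptic}.
\end{proof}

\section{Proof of Theorem~\ref{undecidable}}\label{sund}

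By the negative solution of Hilbert's tenth problem \cite{Mat}, there are
$\nu$ and $b$ such that no algorithm decides whether an integer polynomial $P$
in $\nu$ variables, of degree at most $b$, has a zero in $\mathbb N^\nu$. Here
$0\in\mathbb N$. We construct from $P$ an IFS that has an attractor exactly
when such a zero exists.

Let $W$ be the space of real polynomials in $\nu$ variables of degree at most
$2b$, with the monomials as orthonormal basis. Let $v=2P^2-1\in W$, and let
$\Sigma_a:W\to W$ translate the $a$-th variable by $1$. For rational
$0<\varepsilon<1/3$, let $\F$ consist of the invertible maps of
$\R^2\oplus W$ that send $(x_0,x_1,y)$ to
\begin{align*}
f_1&:\ (x_0,\ x_1/3,\ \varepsilon y), &
f_4&:\ (x_0,\ x_1,\ \varepsilon y+\varepsilon x_0v),\\
f_2&:\ (x_0,\ 2x_1,\ \varepsilon y), &
f_5&:\ (x_0,\ x_1+\varepsilon y(0),\ \varepsilon y),\\
f_3&:\ (x_0+x_1,\ x_0,\ \varepsilon y), &
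f_{5+a}&:\ (x_0,\ x_1,\ \varepsilon\Sigma_ay)\quad(1\le a\le\nu).
\end{align*}
At $\varepsilon=0$ each map is invertible on $\R^2$ and zero on $W$. So from
$P$ we can compute an $\varepsilon$ for which
$U=\{\|y\|^2<x_0^2+x_1^2\}$ is a trapping region. Its closure has depth $2$.
The map $f_1$ has just one eigenvalue of largest modulus, and it is simple, so
$\F$ is not twisted. The point $o=[1,0,0]$ attracts under $f_1$ every point
with $x_0\ne0$.

Suppose that $P(t)=0$ for some $t\in\mathbb N^\nu$, so that $v(t)=-1$. Let
$X\subset\overline U$ be a minimal set. Applying $f_3$ if necessary, we find a
point of $X$ with $x_0\ne0$. Hence $X$ contains $o$ and $f_3(o)=[1,1,0]$.
Apply to $o$ first $f_4$, then each $f_{5+a}$ exactly $t_a$ times, and then
$f_5$. This gives a point $[1,-c,y]\in X$ with $c>0$. Every positive real
number is a limit of numbers $2^p3^{-q}$ with $p,q\to\infty$. Using $f_1$ and
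$f_2$, we see that $X$ contains the whole line $y=0$. So $X$ has depth $2$,
and $\F$ has an attractor by Theorem~\ref{main}.

Suppose that $P$ has no zero in $\mathbb N^\nu$. Then the cone
\[
\{(x_0,x_1,y):\ x_0\ge0,\ x_1\ge0,\ y\ge0\text{ on }\mathbb N^\nu\}
\]
is invariant, and defines a compact invariant set $Q$ containing $o$. Assume
that $\F$ has an attractor $A$. Its basin contains a point with $x_0\ne0$, so
$o\in A$, and $A=\lim\F^m(o)\subset Q$. The basin also contains $[1,-c,0]$ for
small $c>0$. The images of this point under long words in $f_1$ and $f_2$
accumulate at $[1,-1,0]$. So $[1,-1,0]\in A\setminus Q$, a contradiction.
\qed

\section{Remarks}\label{remarks}

\begin{remark}\label{remBV}
For $k=1$ the core is always minimal, by Lemma~\ref{fill}. Statement (5) of
Theorem~\ref{main} then says only that $\F^t$ is $1$-dominated, which means
that $\F^t$ has an attractor avoiding a hyperplane. In statement (4) we ask
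for a trapping region, and \cite[Theorem 1(4)]{BV} should be read in the same
way. Indeed, $x\mapsto x/(1+x)$ is a contraction of $[0,1]$ for the metric
$|\exp(-1/x)-\exp(-1/y)|$, but has no attractor in $\PP^1$.
\end{remark}

\begin{remark}
We give no analogue for $k\ge2$ of the convex bodies in
\cite[Theorem 1(3)]{BV}. An example of Bochi and Gourmelon
\cite[Section 4]{BG} shows that even a weak form of convexity can fail for
compact $2$-dominated families in $GL(4,\R)$.
\end{remark}

\begin{remark}
We do not know whether $\F^t$ has an attractor whenever $\F$ does. This is so
in depth one \cite{BV} and under the hypotheses of Theorem~\ref{elliptic}. By
Theorem~\ref{main}, the general case depends on whether minimality of the core
survives transposition.
\end{remark}

\begin{remark}
Theorem~\ref{approx} increases the number of maps. We have not shown that
systems with an attractor are dense among those with a fixed number $M\ge2$ of
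maps. For $SL(2,\R)$, the relevant density of elliptic products outside the
dominated systems is a theorem of Avila \cite[Proposition 6]{Yo}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMS} H. Abels, G. A. Margulis and G. A. Soifer, Semigroups containing
proximal linear maps, \emph{Israel J. Math.} 91 (1995).

\bibitem{ABY} A. Avila, J. Bochi and J.-C. Yoccoz, Uniformly hyperbolic
finite-valued $SL(2,\R)$-cocycles, \emph{Comment. Math. Helv.} 85 (2010).

\bibitem{BV} M. F. Barnsley and A. Vince, Real projective iterated function
systems, \emph{J. Geom. Anal.} 22 (2012); numbering as in arXiv:1003.3473.

\bibitem{BV2} M. F. Barnsley and A. Vince, The Conley attractor of an iterated
function system, arXiv:1206.6319.

\bibitem{BGMS} P. G. Barrientos, F. H. Ghane, D. Malicet and A. Sarizadeh, On
the chaos game of iterated function systems, arXiv:1506.07101.

\bibitem{BQ} Y. Benoist and J.-F. Quint, Random walks on projective spaces,
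\emph{Compos. Math.} 150 (2014).

\bibitem{BG} J. Bochi and N. Gourmelon, Some characterizations of domination,
\emph{Math. Z.} 263 (2009); arXiv:0808.3811.

\bibitem{BDP} C. Bonatti, L. J. D\'{\i}az and E. R. Pujals, A $C^1$-generic
dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many
sinks or sources, \emph{Ann. of Math.} 158 (2003).

\bibitem{DH} S. Dey and S. Hurtado, Remarks on discrete subgroups with full
limit sets in higher rank Lie groups, arXiv:2405.10209.

\bibitem{Du} S. Dube, Undecidable problems in fractal geometry,
\emph{Complex Systems} 7 (1993).

\bibitem{Ma} R. Ma\~n\'e, An ergodic closing lemma, \emph{Ann. of Math.} 116
(1982).

\bibitem{Mat} Yu. V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press,
1993.

\bibitem{Pr} V. Yu. Protasov, When do several linear operators share an
invariant cone?, \emph{Linear Algebra Appl.} 433 (2010).

\bibitem{Sa} A. Sarizadeh, Attractor for minimal iterated function systems,
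arXiv:2303.12349.

\bibitem{Se} J. F. Selgrade, Isolated invariant sets for flows on vector
bundles, \emph{Trans. Amer. Math. Soc.} 203 (1975).

\bibitem{Yo} J.-C. Yoccoz, Some questions and remarks about $SL(2,\R)$
cocycles, in \emph{Modern Dynamical Systems and Applications}, Cambridge Univ.
Press, 2004.

\end{thebibliography}
\end{document}
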